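\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Topological Complexity of Deep Random ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
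\maketitle

\begin{abstract}
We determine the Betti numbers of the excursion sets and decision boundaries of Gaussian ReLU networks on $\S^d$, with $L$ hidden layers of finite width $n$, as $n$ grows. There is a phase transition in the input dimension. Without biases, every expected Betti number of degree less than $d$ is bounded for $d=2$, is asymptotic to a multiple of $L^2\log n$ for $d=3$, and is asymptotic to a multiple of $L^{d-1}n^{(d-3)/2}$ for $d\ge4$. Biases change the dependence on $L$ in an explicit way. For $d\geq4$ we also prove a limit law: divided by their means, all the Betti numbers converge jointly to one random variable, a local time carried by the singular points of the infinite-width decision boundary. In particular, these singular points exist with positive probability, although the limiting field is $C^1$ and its level sets have finite volume.
\end{abstract}
\noindent\textbf{MSC codes}: 60G60, 60D05, 55N10, 68T07.

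\renewcommand{\contentsname}{Structure of the work}
\tableofcontents

\section{Introduction}

A basic question in the mathematics of deep learning is how the architecture of a network determines the complexity of its decision regions. Bianchini and Scarselli \cite{BS} proposed to measure this complexity by Betti numbers, which count connected components and holes of each dimension. For ReLU networks the largest possible Betti numbers grow exponentially with the depth \cite{EG}. They can be analysed through piecewise linear Morse theory \cite{GLM}, and they have been computed in experiments, both for trained networks \cite{NZL} and at initialization \cite{Mas}.

Extremal examples say little about a network with generic parameters, and this has motivated the study of random ones. Hanin and Rolnick \cite{HR1,HR2} bounded the expected density of linear regions in terms of the total number of neurons, regardless of their arrangement in layers. Recent finite-width results give the expected volume of the set of kinks \cite{OH} and the rate at which great circles cross the decision boundary \cite{Li}. These results rest on counting local features, whereas Betti numbers are not local. To our knowledge, even the order of magnitude of the Betti numbers of a random ReLU network was unknown, already for one hidden layer.

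A different route is to pass first to infinite width, where the network becomes a Gaussian field \cite{Neal,Han}. Di Lillo, Marinucci, Salvi and Vigogna \cite{DMSV} divided activations into a fractal class and a regular (Kac--Rice) class. ReLU is in the second one: the limiting field is $C^1$, and without biases the expected volume of its level sets does not depend on the depth. Fluctuations of local functionals were studied in \cite{DMM}. Expected numbers of critical points were computed in \cite{DL} for smoother activations. For ReLU that computation breaks down, and it is conjectured there that the critical points are infinitely many.

\smallskip

In this paper we work with the finite network itself, and we find the asymptotics of all its Betti numbers. With $L$ hidden layers of width $n$, inputs in $\S^d$ and no biases, three regimes appear (Theorem~\ref{th:mean}).
\begin{itemize}
\item[] \textbf{Subcritical case, $d=2$.} The expected Betti numbers are bounded in $n$.
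\item[] \textbf{Critical case, $d=3$.} They are asymptotic to constant multiples of $L^2\log n$.
\item[] \textbf{Supercritical case, $d\ge4$.} They are asymptotic to constant multiples of $L^{d-1}n^{(d-3)/2}$. After normalization they converge in law, all to the same variable (Theorem~\ref{th:law}).
\end{itemize}
Thus for $d\ge3$ depth increases the topological complexity of a generic network, even when the number of neurons is held fixed. Neither the bound on linear regions nor the boundary volume shows this effect. Moreover, ReLU networks are regular as far as volumes are concerned, but their topology diverges with the width.

The exponent has a simple heuristic explanation. The linear regions have diameter about $1/n$, and the gradient jumps by about $n^{-1/2}$ between neighbouring regions. A small component of the decision boundary can form only where the gradient is $O(n^{-1/2})$ and the value is within $O(n^{-3/2})$ of the threshold. Among $n^d$ regions, this happens in about $n^d\,n^{-d/2}\,n^{-3/2}$.

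\smallskip

For the proof, we smooth the network at scale $r$ and let $r$ decrease to $0$. The topology changes only when the smoothed level set becomes singular. Given the hidden layers the output is exactly Gaussian, so these events can be counted by a Kac--Rice formula in position and scale. At scale $1/n$, the network converges to a sum of ridge functions along Poisson hyperplanes. A zero--one law for this local model shows that almost every event is enclosed by a sphere which does not meet the excursion set. Its effect on each Betti number is then decided locally, and this gives the exact constants. The limit law follows from a second moment computation.

Several ideas come from elsewhere. Following singularities through a family of smoothings is classical in image analysis \cite{Koe}, and such events are counted by Kac--Rice formulas in cosmology \cite{Cad}. Expressing topological changes through singular points of a level set underlies the covariance formulas of \cite{BMR,BMM}. Our lower bound is a version of the barrier method of Nazarov and Sodin \cite{NS} and Gayet and Welschinger \cite{GW}. See also \cite{Wig} for Betti numbers of smooth Gaussian fields, and \cite{Riv} for nodal components of rough fields with a frequency cut-off. Poisson sums of ReLU ridge functions were introduced as random processes in \cite{Par}.

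\smallskip

Section~\ref{s:back} fixes the notation and Section~\ref{s:main} states the results. The upper bound is proved in Section~\ref{s:upper}, the exact asymptotics in Section~\ref{s:exact}, and the limit law in Section~\ref{s:law}. The estimates on the hidden layers are proved in the appendices.

\section{Background and definitions}\label{s:back}

Throughout, $d\ge2$, $L\ge1$, $\gamma\in(0,1]$ and $u\in\R$ are fixed. Constants $c,C>0$ may depend on them but not on $n$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-a})$ for every $a$. We write $\omega_d$ for the volume of $\S^d$ and $\dist$ for the geodesic distance. The \emph{jet} of a function $g$ on $\S^d$ is $jg(x)=(g(x),\nabla g(x))$, written in an orthonormal frame. If $g$ is vector-valued, this is a matrix with $d+1$ columns. We set $\bu=(u,0)\in\R^{d+1}$.

\subsection{Random neural networks}

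Let $\sigma(t)=t_+$. For $x\in\R^{d+1}$ and $1\le\ell\le L$ define
\begin{gather*}
h^0(x)=\big(\sqrt\gamma\,x,\sqrt{1-\gamma}\big),\qquad z^\ell(x)=A^\ell h^{\ell-1}(x)\in\R^n,\\
h^\ell(x)=\big(\sqrt{2\gamma/n}\,\sigma(z^\ell(x)),\sqrt{1-\gamma}\big),\qquad f(x)=f_n(x)=\ip{v,h^L(x)}.
\end{gather*}
The matrices $A^\ell$ and the vector $v$ have independent standard Gaussian entries. This is the calibrated ReLU network with bias variance $\Gamma_b=1-\gamma$, and $\gamma=1$ means no biases. We denote by $A^\ell_i$ the rows of $A^\ell$ and by $\cF_\ell$ the $\sigma$-algebra generated by $A^1,\dots,A^\ell$. The superscript $L$ is often omitted.

As $n\to\infty$, $f_n$ converges on $\S^d$ to a centred isotropic Gaussian field $T$ \cite{Han}. Its covariance is obtained from $\gamma\ip{x,x'}+1-\gamma$ by applying $L$ times the map
\[
\kappa(t)=1-\gamma+2\gamma\,\E\big[\sigma(N_1)\sigma(tN_1+\sqrt{1-t^2}N_2)\big],
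\]
where $N_1,N_2$ are independent standard Gaussian variables. Note that $0\le\kappa(t)<1$ for $t<1$. The field $T$ is almost surely $C^1$ \cite{DMSV}. Its jet at a point has covariance $\operatorname{diag}(1,\gamma^{L+1}I_d)$, and so its density at $\bu$ is
\begin{equation}\label{eq:pstar}
p_*=(2\pi)^{-(d+1)/2}\gamma^{-(L+1)d/2}e^{-u^2/2}.
\end{equation}

\subsection{Excursion sets and Betti numbers}

The excursion set and the decision boundary are
\[
X_n=\{x\in\S^d: f_n(x)\ge u\},\qquad Z_n=\{x\in\S^d: f_n(x)=u\}.
\]
We write $b_k$ for the $k$-th Betti number over a fixed field, and we always take $0\le k\le d-1$.

Each layer cuts every affine piece of the previous one by $n$ hyperplanes, so $h^\ell$ has at most $Cn^{(d+1)\ell}$ affine pieces. Hence $X_n$ and $Z_n$ are finite unions of sets defined by non-strict inequalities, involving in total polynomially many polynomials of degree at most $2$ in $d+1$ variables. In fixed dimension and degree, the Betti numbers of such sets are polynomially bounded in the number of polynomials \cite[Chapter 7]{BPR}. Therefore, deterministically,
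\begin{equation}\label{eq:crude}
b_k(X_n)+b_k(Z_n)\le Cn^C .
\end{equation}
In computing expectations, we may thus restrict to any event of overwhelming probability.

We use two facts from Morse theory \cite{Mil}. Along a smooth family of functions for which $u$ remains a regular value, the excursion sets are isotopic. Passing one nondegenerate critical point changes each Betti number by at most one.

\subsection{The Kac--Rice formula}

Let $t$ range over an $m$-dimensional Riemannian manifold, and let $J(t)$ be a smooth matrix function of rank $m$ with $m$ columns (possibly defined through local orthonormal frames). Let $v$ be a standard Gaussian vector, $\mathbf c\in\R^m$, and $\Phi(t)=J(t)^\top v-\mathbf c$. Then almost surely all the zeros of $\Phi$ are nondegenerate, and for every measurable $w\ge0$
\begin{equation}\label{eq:KR}
\E\sum_{\Phi(t)=0}w(t,v)=\int p_t\,\E^*\big[w(t,v)\,|\det D\Phi(t)|\big]\di t .
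\end{equation}
Here $p_t$ is the density of $\Phi(t)$ at $0$, and $\E^*$ is the expectation given $\Phi(t)=0$. Both statements follow from Sard's theorem and the coarea formula, applied to the two projections of the manifold $\{(t,v):\Phi(t)=0\}$; see \cite[Section 13.2]{BCSS} and \cite[Chapter 6]{AW}.

We call the conditional law \emph{pinned}. It is the law of
\begin{equation}\label{eq:pin}
v^*=v-J(J^\top J)^{-1}(J^\top v-\mathbf c).
\end{equation}
Its covariance is at most the identity, and its mean is bounded if the singular values of $J$ are bounded below. In that case $\E^*|\ip{v,a}|^p\le C_p|a|^p$ for every vector $a$. We always apply \eqref{eq:KR} conditionally on $\cF_L$.

\section{Main results}\label{s:main}

\subsection{Expected Betti numbers}

The dependence on the architecture is expressed by the following two quantities.

\begin{definition}
The \emph{effective depth} is $\Lambda=\sum_{\ell=1}^L\gamma^{\ell/2}$. We set $a_n=\log n$ if $d=3$, and $a_n=n^{(d-3)/2}$ if $d\ge4$.
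\end{definition}

\begin{theorem}\label{th:mean}
Let $0\le k\le d-1$. If $d=2$, then $\E\,b_k(X_n)$ and $\E\,b_k(Z_n)$ are bounded in $n$. If $d\ge3$, there is a constant $c_{k,d}\in(0,\infty)$, independent of $L$, $\gamma$ and $u$, such that
\[
\lim_{n\to\infty}\frac{\E\,b_k(X_n)}{a_n}=\lim_{n\to\infty}\frac{\E\,b_k(Z_n)}{2a_n}
=c_{k,d}\,e^{-u^2/2}\,\gamma^{(L+1)/2}\,\Lambda^{d-1}.
\]
\end{theorem}

The constant is given in \eqref{eq:const} in terms of the local model.

\begin{remark}[The role of depth]
Without biases $\Lambda=L$. For $d\geq3$, arranging a large number of neurons in $L$ equal layers instead of one multiplies every expected Betti number by $L^{(d+1)/2}+o(1)$. With biases $\Lambda$ is bounded in $L$, and the limit in Theorem~\ref{th:mean} is largest at a finite depth.
\end{remark}

\begin{remark}[Comparison with volumes]
The Kac--Rice computation of \cite{DMSV}, with gradient variance $\gamma^{L+1}$, shows that the expected volume of $\{T=u\}$ is $\omega_{d-1}e^{-u^2/2}\gamma^{(L+1)/2}$. Per unit of boundary volume, the Betti numbers are therefore a universal multiple of $\Lambda^{d-1}a_n$.
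\end{remark}

\subsection{The limit law}

Let $\mathsf g_\eta$ be the centred Gaussian density on $\R^{d+1}$ with covariance $\eta I$. For a Lipschitz function $g$ on the sphere, put
\[
\cL_\eta(g)=\int_{\S^d}\mathsf g_\eta\big(jg(x)-\bu\big)\di x .
\]

\begin{theorem}\label{th:law}
Let $d\ge4$. As $\eta\to0$, $\cL_\eta(T)$ converges in $L^2$ to a random variable $\cL\ge0$ with mean $\omega_dp_*$. As $n\to\infty$, the $2d$ random variables
\[
\frac{b_k(X_n)}{\E\,b_k(X_n)},\qquad \frac{b_k(Z_n)}{\E\,b_k(Z_n)},\qquad 0\le k\le d-1,
\]
converge jointly in law to $(\cL/\E\cL)\,(1,\dots,1)$.
\end{theorem}

\begin{remark}[Singular points at infinite width]
The variable $\cL$ is the local time \cite{GH} of $jT$ at $\bu$. By continuity of $jT$, it vanishes when the set $\{T=u,\ \nabla T=0\}$ is empty. Since $\E\cL>0$, for $d\ge4$ every level $u$ is critical with positive probability. By Fubini's theorem, with positive probability the critical values of $T$ have positive Lebesgue measure. On this event the conclusion of Sard's theorem fails, and $T$ has uncountably many critical points, in agreement with the conjecture of \cite{DL}.
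\end{remark}

\begin{remark}[Scope]
The theorems concern Gaussian initialization, with $d$ and $L$ fixed. We do not evaluate $c_{k,d}$ numerically, and for $d=3$ we determine only the mean.
\end{remark}

\section{Proof of Theorem~\ref{th:mean}: upper bound}\label{s:upper}

\subsection{Technical tools}

Fix a smooth radial probability density $\varphi$ supported in the unit ball of $\R^d$. For small $r$, let $g_r(x)$ be the average of $g$ over $\S^d$ with weight proportional to $\varphi$ evaluated at radius $\dist(x,\cdot)/r$. This smoothing commutes with rotations, and hence with the vector fields that generate them. Differentiating the kernel gives
\begin{equation}\label{eq:S1}
|\partial_r^i\nabla^m g_r(x)|\le C_{i,m}\,r^{-i-m-d}\int_{\dist(x,x')\le r}|g(x')|\di x'.
\end{equation}
For the restriction of an affine function we have
\begin{equation}\label{eq:S2}
(a+\ip{b,\cdot})_r=a+(1-\epsilon(r))\ip{b,\cdot},
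\end{equation}
where $\epsilon$ is smooth up to $r=0$ and $\epsilon(r)=O(r^2)$. We write
\[
H^\ell_r=(h^\ell)_r,\qquad F(x,r)=f_r(x)=\ip{v,H_r(x)} .
\]

For $e\in\S^d$, let $D^\ell_e$ be the diagonal matrix with entries $\one\{z^\ell_i(e)>0\}$. The \emph{frozen network} at $e$ is the affine map defined by
\[
\bar h^0_e=h^0,\qquad \bar h_e^\ell=\big(\sqrt{2\gamma/n}\,D_e^\ell A^\ell\bar h_e^{\ell-1},\sqrt{1-\gamma}\big).
\]
It agrees with $h^\ell$ wherever the activation pattern is that of $e$. We define $jh^\ell(e)$ as $j\bar h^\ell_e(e)$, which is the usual jet for almost every $e$. The remainder $\Delta_e^\ell=h^\ell-\bar h_e^\ell$ satisfies $\Delta_e^0=0$ and
\begin{equation}\label{eq:rec}
\Delta_e^\ell=\sqrt{2\gamma/n}\,\big(D_e^\ell A^\ell\Delta_e^{\ell-1}+\beta_e^\ell,\ 0\big),\qquad \beta_e^\ell=\sigma(z^\ell)-D_e^\ell z^\ell .
\end{equation}
The $i$-th entry of $\beta_e^\ell(x)$ equals $|z_i^\ell(x)|$ if the state of neuron $i$ differs at $x$ and $e$, and is zero otherwise.

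The next two lemmas are proved in Appendix~\ref{a:layers}.

\begin{lemma}\label{l:good}
There are $C,r_0>0$ such that the following properties hold for all $\ell\le L$ with overwhelming probability:
\begin{enumerate}
\item[(i)] $\|A^\ell\|\le C\sqrt n$ (for $\ell\geq1$), and $1/2\le|h^\ell|\le2$ on $\S^d$;
\item[(ii)] the singular values of $jH_r^\ell(x)$ lie in $[1/C,C]$, for all $x\in\S^d$ and $r\le r_0$;
\item[(iii)] the angle between $h^\ell(x)$ and $h^\ell(x')$ is at least $\dist(x,x')/C$, for all $x,x'\in\S^d$.
\end{enumerate}
\end{lemma}

Let $\cG^\ell\in\cF_\ell$ be the event that (i)--(iii) hold up to layer $\ell$, and let $\cG=\cG^L$. These events are invariant under rotations of the input. On $\cG^\ell$, the maps $h^\ell$ and $\bar h_e^\ell$ are $C$-Lipschitz.

\begin{lemma}\label{l:mom}
Let $e\in\S^d$ and $r\le r_0$, and let $B\subset\R^{d+1}$ be the ball of centre $e$ and radius $2r$.
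\begin{enumerate}
\item[(a)] For $x,x'\in B$, $p\ge1$ and $\ell\le L$,
\[
\big\|\one_{\cG^\ell}(\Delta^\ell_e(x)-\Delta^\ell_e(x'))\big\|_{L^p}\le C_p|x-x'|(r+1/n)^{1/2}.
\]
\item[(b)] Let $M$ be the number of hidden neurons whose pre-activation vanishes somewhere in $B$. On $B$, the map $\Delta_e$ takes values in a subspace of dimension at most $M$, and it depends on $x$ only through $M$ affine forms. If $r\le1/n$, then
\[
\E[\one_\cG M^p]\le C_p,\qquad \P(\cG\cap\{M\ge m\})\le C_m(nr)^m .
\]
\end{enumerate}
\end{lemma}

\subsection{Counting singular points}

We call $(x,r)\in\S^d\times(0,r_0)$ a \emph{singular point} if $F(x,r)=u$ and $\nabla F(x,r)=0$. Here and below, $\nabla$ acts on the space variable. At such a point, the Jacobian of $(F,\nabla F)$ has absolute value
\[
\cJ=|\partial_rF|\,|\det\nabla^2F| .
\]
On $\cG$, formula \eqref{eq:KR} applies by Lemma~\ref{l:good}(ii). So almost surely $\cJ\ne0$ at all singular points. For every bounded rotation-equivariant weight $w$, we obtain
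\begin{equation}\label{eq:I}
\E\Big[\one_\cG\sum_{\text{singular}}w\Big]=\int_0^{r_0}I(r;w)\di r,\qquad I(r;w)=\omega_d\,\E\big[\one_\cG\,p_r\,\E^*[\cJ w]\big].
\end{equation}
The right-hand side is evaluated at $(e,r)$ for a fixed $e$. The density $p_r$ of $(F,\nabla F)(e,r)$ at $\bu$, given $\cF_L$, is bounded on $\cG$. Integrability for signed $w$ comes from the following bound.

\begin{lemma}\label{l:int}
We have
\[
I(r;1)\le\begin{cases}C\,r^{(1-d)/2}& \text{if }1/n\le r\le r_0,\\ C\,n^{(d-1)/2}(nr)^{-1/2}&\text{if } r\le1/n.\end{cases}
\]
\end{lemma}

\begin{proof}
All norms are taken on $\cG$, with $v$ pinned. Write $f=\bar f+\psi$, where $\bar f=\ip{v,\bar h_e}$ and $\psi=\ip{v,\Delta_e}$. Apply \eqref{eq:S2} to $\bar f$, and apply \eqref{eq:S1} and Lemma~\ref{l:mom}(a) with $x'=e$ to $\psi$. This gives
\begin{equation}\label{eq:norms}
\|\partial_rF\|_{L^p}\le C_p(r+1/n)^{1/2},\qquad \|\nabla^2F\|_{L^p}\le C_p\,r^{-1}(r+1/n)^{1/2}.
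\end{equation}
For $r\ge1/n$, the claim follows by H\"older's inequality.

For $r\le1/n$ we use that the Hessian is close to a matrix of rank at most $M$. Let $P$ be the orthogonal projection onto the span of $\bar h_e(\R^{d+1})\cup\Delta_e(B)$. This span has dimension at most $d+2+M$. By Lemma~\ref{l:mom}(b), all the moments of $\Xi=|Pv|$ are bounded. Both $\bar f$ and $\psi$ are $C\Xi$-Lipschitz on $B$.

By the same lemma, there is a subspace $E\subset T_e\S^d$ of dimension at least $d-M$ along which $\psi$ is constant in $B$. For a unit vector $\xi\in E$, consider the rotation field
\[
V_\xi(x)=\ip{e,x}\xi-\ip{\xi,x}e .
\]
Since $\psi$ is constant along $\xi$, we have $|V_\xi\psi|\le C\Xi r$ almost everywhere on $B\cap\S^d$. Since $\nabla F(e,r)=0$ under the pinned law,
\[
\nabla^2F(e,r)\,\xi=\nabla(V_\xi\bar f)_r(e)+\nabla(V_\xi\psi)_r(e).
\]
By \eqref{eq:S2} and \eqref{eq:S1}, this vector has norm at most $C\Xi$. Hadamard's inequality yields
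\[
|\det\nabla^2F|\le C\sum_{m=0}^d\one\{M\ge m\}\,|\nabla^2F|^m\,\Xi^{d-m}.
\]
By \eqref{eq:norms}, H\"older's inequality and Lemma~\ref{l:mom}(b),
\[
I(r;1)\le Cn^{-1/2}\sum_{m=0}^d\big(n^{-1/2}/r\big)^m(nr)^{m(1-\frac1{2d})}\le Cn^{(d-1)/2}(nr)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{From singular points to Betti numbers}

\begin{definition}\label{d:shield}
A singular point $(x,r)$ with nondegenerate Hessian is \emph{shielded} if there is a closed geodesic ball $B$ centred at $x$ such that $F(\cdot,r)<u$ on $\partial B$, and $x$ is the only critical point of $F(\cdot,r)$ in $B$ with value $u$. In this case we set, for small $\eta>0$,
\begin{gather*}
\delta_k=b_k\big(B\cap\{F(\cdot,r)\ge u-\eta\}\big)-b_k\big(B\cap\{F(\cdot,r)\ge u+\eta\}\big),\\
\fm_k=-\operatorname{sign}(\partial_rF)\,\delta_k .
\end{gather*}
At the other singular points we set $\fm_k=0$.
\end{definition}

We have $|\delta_k|\le1$. The value does not depend on $B$, because the shell between two admissible balls contributes equally to both terms.

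The definition is stable under perturbations which are small in $C^2(B)$ and keep the jet at $x$ equal to $\bu$. Indeed, fix $\eta$ so small that $x$ is the only critical point in $B$ with value in $[u-2\eta,u+2\eta]$, and $F(\cdot,r)<u-2\eta$ on $\partial B$. After a small perturbation the same holds with $\eta$ in place of $2\eta$, and the two excursion sets change by isotopies. So the point remains shielded, with the same $\delta_k$.

\begin{proposition}\label{p:top}
Let $N^{\rm un}$ be the number of singular points that are not shielded, and let $N_0$ be the number of critical points of $F(\cdot,r_0)$. Then $\E[\one_\cG N_0]\le C$, and almost surely on $\cG$
\begin{gather}
\Big|b_k(X_n)-\sum_{\rm singular}\fm_k\Big|\le N^{\rm un}+N_0,\label{eq:top}\\
\big|b_k(Z_n)-b_k(X_n)-b_k(\{f\le u\})\big|\le1.\label{eq:MV}
\end{gather}
\end{proposition}

\begin{proof}
\emph{The largest scale.} By \eqref{eq:KR} and \eqref{eq:S1}, $F(\cdot,r_0)$ is almost surely a Morse function on $\cG$, and $\E[\one_\cG N_0]\le C$. Since $H_{r_0}$ does not vanish, $u$ is almost surely a regular value. The Morse inequalities give $b_k(\{F(\cdot,r_0)\ge u\})\le N_0$.

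\emph{Small scales.} Take an $\cF_L$-measurable hyperplane arrangement on whose cells $h$ is affine. Its relatively open faces cut $\S^d$ into finitely many smooth manifolds, some of which may be points. On $\cG$, $h$ does not vanish on them. By parametric transversality, almost surely $u$ is a regular value of $f$ on each of them.

Hence at every $x\in Z_n$ there is a vector, tangent to the sphere and parallel to the face of $x$, along which $f$ has positive derivative. All the affine pieces of $f$ around $x$ agree on this face, so they share this derivative. Extend the vector to a rotation field $V$. Then $Vf\ge c$ near $x$. For small $r$, also $VF(\cdot,r)=(Vf)_r\ge c$ near $x$.

A partition of unity gives a smooth vector field near $Z_n$ along which $f$ and $F(\cdot,r)$ increase at a rate bounded below, uniformly for small $r$. Moreover $F(\cdot,r)\to f$ uniformly. Sliding along flow lines therefore gives a homeomorphism of $\S^d$ which maps $X_n$ onto $\{F(\cdot,r)\ge u\}$ and $Z_n$ onto the smooth hypersurface $\{F(\cdot,r)=u\}$. The Mayer--Vietoris sequence now gives \eqref{eq:MV}.

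\emph{Intermediate scales.} By Lemma~\ref{l:int} there are finitely many singular points, and the topology can change only at their scales. Let $x_1,\dots,x_m$ be the singular points at scale $r$. Take a smooth function $\chi$, supported in small disjoint neighbourhoods of the $x_i$ and equal to $\partial_rF(x_i,r)\neq0$ near $x_i$.

For small $|\tau|>0$, interpolate linearly between $F(\cdot,r+\tau)$ and $F(\cdot,r)+\tau\chi$. Each interpolant has one critical point near $x_i$, with value
\[
u+\tau\,\partial_rF(x_i,r)+O(\tau^2)\ne u ,
\]
and no critical point of value $u$ elsewhere. So the excursion sets of the two functions are isotopic.

To pass from $\tau>0$ to $\tau<0$, switch the sign of $\tau$ near one $x_i$ at a time. Each switch passes one nondegenerate critical point, and changes $b_k$ by at most one. Suppose that $x_i$ is shielded by $B$. The part of the excursion set in $B$ is then a union of connected components. If the neighbourhoods are small, the other switches do not affect it. So the switch at $x_i$ changes $b_k$ by exactly $\fm_k$. Summing from $r_0$ down to $0$ proves \eqref{eq:top}.
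\end{proof}

By \eqref{eq:crude}, \eqref{eq:I} and \eqref{eq:top}, we have $\E\,b_k(X_n)\le C+\int_0^{r_0}I(r;1)\di r$. By Lemma~\ref{l:int}, this is $O(1)$ for $d=2$ and $O(a_n)$ for $d\ge3$. Since $-f$ has the law of $f$, every result on $X_n$ applies to $\{f\le u\}$, with $-u$ in place of $u$. By \eqref{eq:MV}, the statements of both theorems on $Z_n$ will follow from those on $X_n$. In particular, the case $d=2$ is proved.

\section{Proof of Theorem~\ref{th:mean}: exact asymptotics}\label{s:exact}

\subsection{The local model}

Let $\nu$ be the product of the standard Gaussian measure on $\R^d$ and Lebesgue measure on $(0,\infty)$. For $0<\mu<\infty$, take a Poisson process $(w_i,t_i)$ of intensity $\mu\nu$ and independent standard Gaussian variables $N_i$. Set
\[
U_\mu(y)=\mu^{-1/2}\sum_iN_i\,(\ip{w_i,y}-t_i)_+,\qquad y\in\R^d .
\]
The sum is locally finite. Let $U_\infty(y)$ be the integral of $(\ip{w,y}-t)_+$ against Gaussian white noise with control measure $\nu$. With $s(w,t)=\sum_a\theta_a(\ip{w,y_a}-t)_+$, we have
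\begin{equation}\label{eq:cf}
\E\exp\Big(i\sum_a\theta_aU_\mu(y_a)\Big)=\exp\Big(-\int\mu\big(1-e^{-s^2/(2\mu)}\big)\di\nu\Big),
\end{equation}
where the integrand is $s^2/2$ if $\mu=\infty$.

On bounded sets, $\E|U_\mu(y)-U_\mu(y')|^p\le C_p|y-y'|^p$ uniformly in $\mu\in[1,\infty]$. So the fields have continuous versions, and $U_\mu\to U_\infty$ in law, locally uniformly, as $\mu\to\infty$. Moreover $R^{-3/2}U_\mu(R\,\cdot)$ has the law of $U_{R\mu}$.

Let $W_\mu(y,\rho)$ be the convolution of $U_\mu$ with $\rho^{-d}\varphi(\cdot/\rho)$, minus the affine function of $y$ for which $W_\mu(0,1)=0$ and $\nabla W_\mu(0,1)=0$. For any function $W$ with these two properties, we define $\cJ(W)$ and $\fm_k(W)$ as in Section~\ref{s:upper}, at the point $(0,1)$ and level $0$. Put
\[
\Theta_k(\mu)=\E\big[\cJ(W_\mu)\,\fm_k(W_\mu)\big].
\]

\begin{lemma}\label{l:model}
Let $0<\mu\le\infty$, and let $B_1$ be the closed unit ball of $\R^d$.
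\begin{enumerate}
\item[(a)] Every continuous function on $B_1$ is a uniform limit of sums of an affine function and an element of the support of $U_\mu$.
\item[(b)] Almost surely on $\{\cJ(W_\mu)\ne0\}$, the point $(0,1)$ is shielded for $W_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the universal approximation theorem \cite{LLPS}, the affine functions and the ridge functions $(\ip{w,y}-t)_+$ with $0<t<|w|$ span a dense subspace of $C(B_1)$. For finite $\mu$, only the points with $t_i<|w_i|$ contribute on $B_1$. With positive probability, these points and their weights are close to any prescribed finite configuration. For $\mu=\infty$, the support is a closed linear space. It contains $\int(\ip{w,y}-t)_+\,m\di\nu$ for all $m\in L^2(\nu)$, and hence every ridge function above.

(b) Write $G=W_\mu(\cdot,1)$. We first find a sphere on which $G<0$. Let
\[
\mathcal A=\Big\{\liminf_{m\to\infty}2^{-3m/2}\max_{|y|=2^m}G(y)<0\Big\}.
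\]
Fix $t_0$. The part of the noise with $t\le t_0$ contributes $o(2^{3m/2})$ to the maximum, almost surely. For finite $\mu$ this holds because that part is a finite sum of ridge functions. For $\mu=\infty$ its increments have variance at most $t_0|y-y'|^2$. Its supremum on the ball of radius $R$ then has expectation $O(R)$ by Dudley's bound, and the Borel--Cantelli lemma applies. By Kolmogorov's zero--one law, $\P(\mathcal A)\in\{0,1\}$.

By scaling, $R^{-3/2}G(R\,\cdot)$ converges in law to $U_\infty$ in $C(B_1)$. Hence
\[
\P(\mathcal A)\ge\limsup_m\P\Big(2^{-3m/2}\max_{|y|=2^m}G<-1\Big)\ge\P\Big(\max_{|y|=1}U_\infty<-1\Big).
\]
The last probability is positive, because the support of $U_\infty$ contains the radial functions $-C\int_{t\le1}(\ip{w,y}-t)_+\di\nu$. So $\P(\mathcal A)=1$.

It remains to exclude a second critical point of $G$ with value $0$. Call $y$ \emph{bad} if $\det\nabla^2G(y)\ne0$ and the tangent plane of the graph at $y$ is also tangent at another point. We must show that $0$ is almost surely not bad.

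For any smooth $G$, the bad points form a null set. To see this, cover $\{\det\nabla^2G\ne0\}$ by countably many open sets on which $\nabla G$ has a smooth inverse $y_m(b)$. The functions
\[
G^*_m(b)=\ip{b,y_m(b)}-G(y_m(b))
\]
have gradient $y_m(b)$. If $y$ is bad, then $b=\nabla G(y)$ is a critical value of $\nabla G$, or else $G_m^*(b)=G_{m'}^*(b)$ and $\nabla G^*_m(b)\ne\nabla G_{m'}^*(b)$ for some $m,m'$. Both sets of slopes are null, by Sard's theorem and the implicit function theorem. So are their images under the maps $y_m$.

Finally, $U_\mu$ is stationary modulo affine functions. Indeed, if $\sum_a\theta_a\delta_{y_a}$ annihilates affine functions, then $s=\frac12\sum_a\theta_a|\ip{w,y_a}-t|$, which is even in $(w,t)$. The integral in \eqref{eq:cf} is then half of the integral over $t\in\R$, and this is invariant under translations of the $y_a$. Therefore $\P(y\text{ is bad})$ does not depend on $y$. By Fubini's theorem it is zero.
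\end{proof}

\subsection{The local limit}

Set
\[
c_0=\sqrt{2/\pi},\qquad \alpha^2=2c_0\gamma^{L+1}\Lambda .
\]
The following result is proved in Appendix~\ref{a:local}. It shows that the layers enter the local picture only through $\alpha$ and the total intensity of kinks.

\begin{proposition}\label{p:local}
Let $e_1,\dots,e_m\in\S^d$, with $e_i\ne\pm e_{i'}$ for $i\ne i'$. Let $r_i\to0$ with $nr_i\to\lambda_i\in(0,\infty]$, and assume that all the $\lambda_i$ are finite if $m>1$. Define, for $y\in T_{e_i}\S^d\cong\R^d$,
\[
U_{n,i}(y)=r_i^{-3/2}\ip{v,\Delta_{e_i}(\exp_{e_i}(r_iy))}.
\]
\begin{enumerate}
\item[(a)] The Gram matrix of $(jh(e_i))_{i\le m}$ converges in probability to the covariance of $(jT(e_i))_{i\le m}$. Moreover $jH_{r_i}(e_i)-jh(e_i)\to0$ in probability.
\item[(b)] The jets $(jf(e_i))_i$ and the fields $U_{n,i}$ converge jointly in law, locally uniformly, to $(jT(e_i))_i$ and the fields $\alpha U_{c_0\Lambda\lambda_i}$. The $m$ limiting fields are independent of each other and of $T$.
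\item[(c)] Pin $v$ by prescribing convergent values for some of the jets $jf(e_i)$, or of their smoothed versions $jf_{r_i}(e_i)$. Assume that the limiting covariance of these jets is invertible. Then (b) still holds, with the jets of $T$ conditioned accordingly.
\end{enumerate}
\end{proposition}

For a singular point $(e,r)$, define the rescaled function
\[
W_n(y,\rho)=r^{-3/2}\big(F(\exp_e(ry),\rho r)-u\big).
\]
Then $\cJ=r^{(1-d)/2}\cJ(W_n)$ and $\fm_k=\fm_k(W_n)$. Let $r\to0$ and $nr\to\lambda\in(0,\infty]$. Under the pinned law,
\begin{equation}\label{eq:Wconv}
W_n\longrightarrow\alpha W_{c_0\Lambda\lambda}\quad\text{in law, in } C^3_{\rm loc}(\R^d\times(0,\infty)).
\end{equation}
Indeed, by \eqref{eq:S2}, the contribution of $\bar f-u$ to $W_n$ is an affine function of $y$ plus $O_\P(r^{1/2})$. The contribution of $\psi$ is $U_{n,1}$ integrated against kernels which converge, with all their derivatives, to $\rho^{-d}\varphi((y-\cdot)/\rho)$. The pinning then determines the affine part. For several points, the convergence is joint and the limits are independent.

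\subsection{Computation of the limit}\label{ss:limit}

By the stability noted after Definition~\ref{d:shield}, the functional $\cJ\fm_k$ is continuous at every $W$ which is shielded or has $\cJ(W)=0$. The same holds for $\cJ\one_{\rm un}$, where $\one_{\rm un}$ is the indicator of not being shielded. By Lemma~\ref{l:model}(b), both functionals are almost surely continuous at the limit in \eqref{eq:Wconv}.

The variables $\one_\cG\cJ(W_n)$ are bounded in $L^2$ by \eqref{eq:norms}. Also $p_r\to p_*$ in probability, and $p_r$ is bounded on $\cG$. Hence, for $r\to0$ and $nr\to\lambda\in(0,\infty]$,
\begin{equation}\label{eq:Iconv}
r^{(d-1)/2}I(r;\fm_k)\to\omega_dp_*\alpha^{d+1}\Theta_k(c_0\Lambda\lambda),\qquad r^{(d-1)/2}I(r;\one_{\rm un})\to0 .
\end{equation}

Let $d\ge4$, and substitute $r=\lambda/n$ in \eqref{eq:I}. After division by $a_n$, Lemma~\ref{l:int} bounds the integrand by $C\min(\lambda^{-1/2},\lambda^{(1-d)/2})$, which is integrable. By dominated convergence and \eqref{eq:top}, $\E[\one_\cG N^{\rm un}]=o(a_n)$ and
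\begin{equation}\label{eq:limit}
\frac{\E\,b_k(X_n)}{a_n}\to\omega_dp_*Q_k,\qquad Q_k=\alpha^{d+1}\int_0^\infty\lambda^{(1-d)/2}\Theta_k(c_0\Lambda\lambda)\di\lambda .
\end{equation}

Let $d=3$. The scales $r\le1/n$ contribute $O(1)$. For the others, substitute $r=n^{-t}$ with $0<t<1$. Then $rI(r;1)$ is bounded, and \eqref{eq:Iconv} applies with $\lambda=\infty$. So $\E\,b_k(X_n)/\log n\to\omega_3p_*\alpha^4\Theta_k(\infty)$.

Inserting \eqref{eq:pstar} and the value of $\alpha$, and putting $\mu=c_0\Lambda\lambda$, we obtain the formula of Theorem~\ref{th:mean} with
\begin{equation}\label{eq:const}
c_{k,d}=\frac{2^{(d-1)/2}\omega_d}{\pi^d}\times\begin{cases}\Theta_k(\infty)&\text{if } d=3,\\[2pt] \displaystyle\int_0^\infty\mu^{(1-d)/2}\Theta_k(\mu)\di\mu&\text{if } d\ge4.\end{cases}
\end{equation}

\subsection{Positivity of the constant}

Let $1\le k\le d-1$. Let $\Sigma\subset\R^d$ be a round $k$-sphere of radius $1/2$ centred at $0$, and let $\mathcal N$ be its open $1/4$-neighbourhood. The set
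\[
\mathcal O=\{g\in C(B_1): g>0\text{ on }\Sigma,\ g<0\text{ on }B_1\setminus\mathcal N\}
\]
is open and non-empty. Let $\mathcal E(e,r)$ be the event that $y\mapsto f(\exp_e(ry))-u$ belongs to $\mathcal O$.

On this event, the component $Y$ of $X_n$ containing $\exp_e(r\Sigma)$ lies in $\exp_e(r\mathcal N)$. So its diameter is between $r$ and $2r$. The inclusion of $\Sigma$ in $\mathcal N$ is a homotopy equivalence which factors through $Y$. Hence $b_k(Y)\ge1$, and of course $b_0(Y)=1$.

Let $r\to0$ and $nr\to\lambda\in[1,\infty]$. Condition on $jf(e)=(u+r^{3/2}a,\,r^{1/2}b)$. By Proposition~\ref{p:local}(c),
\[
r^{-3/2}\big(f(\exp_e(ry))-u\big)\longrightarrow a+\ip{b,y}+\alpha U_{c_0\Lambda\lambda}(y)
\]
in law in $C(B_1)$. The density of $jf(e)$ at this value, given $\cF_L$, tends to $p_*$. The change of variables to $(a,b)$ has Jacobian $r^{(d+3)/2}$. By Fatou's lemma and Lemma~\ref{l:model}(a),
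\[
\liminf r^{-(d+3)/2}\,\P(\mathcal E(e,r))\ge p_*\int_{\R^{d+1}}\P\big(a+\ip{b,\cdot}+\alpha U_{c_0\Lambda\lambda}\in\mathcal O\big)\di a\di b>0 .
\]
Arguing by subsequences, we find $c,r_1>0$ such that $\P(\mathcal E(e,r))\ge cr^{(d+3)/2}$ for all large $n$ and all $1/n\le r\le r_1$.

The sphere contains $cr^{-d}$ disjoint caps of radius $r$. So the expected number of components with diameter in $[r,2r]$ and $b_k\ge1$ is at least $cr^{(3-d)/2}$. For $d\ge4$, take $r=1/n$. For $d=3$, sum over the scales $r=4^m/n\le r_1$, which give distinct components. In both cases $\E\,b_k(X_n)\ge ca_n$ and $\E\,b_0(X_n)\ge ca_n$. Hence all the constants $c_{k,d}$ are positive, and Theorem~\ref{th:mean} is proved.\qed

\section{Proof of Theorem~\ref{th:law}: the limit law}\label{s:law}

Let $d\ge4$, and put $s_n=n^{-1+1/(4d)}$. We need a two-point nondegeneracy estimate, proved in Appendix~\ref{a:layers}.

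\begin{lemma}\label{l:two}
Fix $K\ge1$. With overwhelming probability, the following holds for all $x,x'\in\S^d$ with $s=\dist(x,x')\ge s_n$ and all $r,r'\in[1/(Kn),K/n]$: the Gram matrix of $\big(jH_r(x),jH_{r'}(x')\big)$ has determinant at least $cs^{d+3}$.
\end{lemma}

\subsection{The local time}

For $\eta,\eta'\ge0$, add independent centred Gaussian vectors of covariance $\eta I$ and $\eta' I$ to $jT(x)$ and $jT(x')$. Let $p_{\eta,\eta'}(x,x')$ be the density of the resulting pair at $(\bu,\bu)$. By Lemma~\ref{l:two} and Proposition~\ref{p:local}(a), for $x'\ne\pm x$ the covariance of $(jT(x),jT(x'))$ has determinant at least $c\dist(x,x')^{d+3}$. Therefore
\[
p_{\eta,\eta'}(x,x')\le C\dist(x,x')^{-(d+3)/2}.
\]
This bound is integrable precisely because $d>3$. So
\[
\Pi(\eta,\eta')=\iint p_{\eta,\eta'}(x,x')\di x\di x'
\]
is finite and continuous at $(0,0)$. For $\eta,\eta'>0$ we have $\E[\cL_\eta(T)\cL_{\eta'}(T)]=\Pi(\eta,\eta')$. Hence $\cL_\eta(T)$ converges in $L^2$, and its limit $\cL$ has mean $\omega_dp_*$.

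For fixed $\eta$, the variables $\cL_\eta(f_n)$ are uniformly bounded. By Proposition~\ref{p:local}(b), their moments converge to those of $\cL_\eta(T)$. Thus
\begin{equation}\label{eq:Leta}
\cL_\eta(f_n)\to\cL_\eta(T)\quad\text{in law.}
\end{equation}

\subsection{Truncation}

Fix $k$. Let $\|W\|$ be a rotation-invariant $C^3$ norm on $B_1\times[1/2,2]$. With $\phi(t)=\min(1,(t-1)_+)$, put
\[
\chi_K(W)=\phi\big(K\cJ(W)\big)\,\phi\big(K/\|W\|\big).
\]
This function is continuous and vanishes unless $\cJ(W)\ge1/K$ and $\|W\|\le K$. It increases to $1$ as $K\to\infty$ wherever $\cJ(W)>0$. Let $\cG'$ be the intersection of $\cG$ with the event of Lemma~\ref{l:two}, and define
\[
S_K=\one_{\cG'}\sum_{\substack{(x,r)\text{ singular}\\ 1/K\le nr\le K}}\fm_k\,\chi_K(W_n),
\]
where $W_n$ is centred at $(x,r)$.

By the inverse function theorem, a singular point with $\chi_K>0$ and $nr\geq 1/K$ is at distance at least $c_K/n$ from every other singular point. So at most $C_K(ns)^d$ nonzero terms of the sum lie over any cap of radius $s\ge1/n$. In particular, replacing $\cG'$ by $\cG$ has a negligible effect on all the moments of $S_K$.

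The argument of Section~\ref{ss:limit}, applied to the discarded terms, gives
\begin{equation}\label{eq:trunc}
\lim_{K\to\infty}\limsup_{n\to\infty}a_n^{-1}\,\E|b_k(X_n)-S_K|=0 .
\end{equation}
Let $Q_{k,K}$ be defined as $Q_k$ in \eqref{eq:limit}, with the integral restricted to $[1/K,K]$ and the factor $\chi_K(\alpha W_{c_0\Lambda\lambda})$ inserted in the expectation defining $\Theta_k$. Then $Q_{k,K}\to Q_k$ as $K\to\infty$.

\subsection{Second moments}

Expand $S_K^2$ as a sum over pairs of singular points. The pairs at distance at most $s_n$, including the diagonal, contribute at most $C_K(ns_n)^da_n=C_Kn^{1/4}a_n$ in expectation. This is $o(a_n^2)$.

For the other pairs we apply \eqref{eq:KR} to the two jets together, which is possible on $\cG'$. Write $r=\lambda/n$ and $r'=\lambda'/n$, and let $w,w'$ be the values of $\cJ(W_n)\fm_k(W_n)\chi_K(W_n)$ at the two points. These are bounded by $C_K$. The contribution to $a_n^{-2}\E S_K^2$ is
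\[
\iint_{\dist(x,x')>s_n}\iint_{[1/K,K]^2}(\lambda\lambda')^{(1-d)/2}\,\E\big[\one_{\cG'}\,p^{(2)}\,\E^*[ww']\big]\di\lambda\di\lambda'\di x\di x',
\]
where $p^{(2)}$ is the density of the two smoothed jets at $(\bu,\bu)$, given $\cF_L$.

By Lemma~\ref{l:two}, $p^{(2)}\le C\dist(x,x')^{-(d+3)/2}$ on $\cG'$. For $x'\ne\pm x$, Proposition~\ref{p:local} shows that $p^{(2)}\to p_{0,0}(x,x')$ in probability, and that $w,w'$ are asymptotically independent. Dominated convergence yields
\[
a_n^{-2}\,\E S_K^2\to Q_{k,K}^2\,\Pi(0,0).
\]

Next apply the one-point formula, with the additional bounded weight $\mathsf g_\eta(jf(x')-\bu)$, and integrate over $x'$. By Proposition~\ref{p:local}(c), under the pinning at $x$ the jet $jf(x')$ is asymptotically independent of $W_n$. Its limit is $jT(x')$ conditioned on $jT(x)=\bu$. Hence
\[
a_n^{-1}\,\E[S_K\cL_\eta(f_n)]\to Q_{k,K}\,\Pi(0,\eta).
\]
Combining these limits with \eqref{eq:Leta}, we get
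\[
\lim_{n\to\infty}\E\big(a_n^{-1}S_K-Q_{k,K}\cL_\eta(f_n)\big)^2=Q_{k,K}^2\big(\Pi(0,0)-2\Pi(0,\eta)+\Pi(\eta,\eta)\big).
\]
The right-hand side tends to $0$ with $\eta$. By \eqref{eq:trunc} and \eqref{eq:limit}, it follows that
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\E\Big|\frac{b_k(X_n)}{\E\,b_k(X_n)}-\frac{\cL_\eta(f_n)}{\omega_dp_*}\Big|=0 .
\]
The approximating variable does not depend on $k$. It is also unchanged when $(f,u)$ is replaced by $(-f,-u)$, so by \eqref{eq:MV} the same relation holds for $Z_n$. The theorem follows from \eqref{eq:Leta} and the convergence of $\cL_\eta(T)$ to $\cL$.\qed

\begin{thebibliography}{99}
\small
\bibitem{AW} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{BMM} D. Beliaev, M. McAuley and S. Muirhead. A covariance formula for the number of excursion set components of Gaussian fields and applications. arXiv:2303.07823.
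\bibitem{BMR} D. Beliaev, S. Muirhead and A. Rivera. A covariance formula for topological events of smooth Gaussian fields. \emph{Ann. Probab.} 48, 2020.
\bibitem{BS} M. Bianchini and F. Scarselli. On the complexity of neural network classifiers: a comparison between shallow and deep architectures. \emph{IEEE Trans. Neural Netw. Learn. Syst.} 25, 2014.
\bibitem{BCSS} L. Blum, F. Cucker, M. Shub and S. Smale. \emph{Complexity and Real Computation}. Springer, 1998.
\bibitem{Cad} C. Cadiou et al. When do cosmic peaks, filaments, or walls merge? A theory of critical events in a multiscale landscape. \emph{Mon. Not. R. Astron. Soc.} 496, 2020.
\bibitem{DL} S. Di Lillo. Critical points of random neural networks. arXiv:2505.17000.
\bibitem{DMM} S. Di Lillo, L. Maini and D. Marinucci. Phase transitions in the fluctuations of functionals of random neural networks. arXiv:2604.19738.
\bibitem{DMSV} S. Di Lillo, D. Marinucci, M. Salvi and S. Vigogna. Fractal and regular geometry of deep neural networks. arXiv:2504.06250.
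\bibitem{EG} E. Ergen and M. Grillo. Topological expressivity of ReLU neural networks. arXiv:2310.11130.
\bibitem{GW} D. Gayet and J.-Y. Welschinger. Lower estimates for the expected Betti numbers of random real hypersurfaces. \emph{J. Lond. Math. Soc.} 90, 2014.
\bibitem{GH} D. Geman and J. Horowitz. Occupation densities. \emph{Ann. Probab.} 8, 1980.
\bibitem{GLM} J. E. Grigsby, K. Lindsey and M. Masden. Local and global topological complexity measures of ReLU neural network functions. arXiv:2204.06062.
\bibitem{Han} B. Hanin. Random neural networks in the infinite width limit as Gaussian processes. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{HR1} B. Hanin and D. Rolnick. Complexity of linear regions in deep networks. \emph{ICML}, 2019.
\bibitem{HR2} B. Hanin and D. Rolnick. Deep ReLU networks have surprisingly few activation patterns. \emph{NeurIPS}, 2019.
\bibitem{Koe} J. J. Koenderink. The structure of images. \emph{Biol. Cybern.} 50, 1984.
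\bibitem{LLPS} M. Leshno, V. Lin, A. Pinkus and S. Schocken. Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. \emph{Neural Networks} 6, 1993.
\bibitem{Li} J. Li. Tropical boundary complexity of deep ReLU binary classifiers. arXiv:2612.08594.
\bibitem{Mas} M. Masden. Algorithmic determination of the combinatorial structure of the linear regions of ReLU neural networks. arXiv:2207.07696.
\bibitem{Mil} J. Milnor. \emph{Morse Theory}. Princeton University Press, 1963.
\bibitem{NZL} G. Naitzat, A. Zhitnikov and L.-H. Lim. Topology of deep neural networks. arXiv:2004.06093.
\bibitem{NS} F. Nazarov and M. Sodin. On the number of nodal domains of random spherical harmonics. \emph{Amer. J. Math.} 131, 2009.
\bibitem{Neal} R. M. Neal. \emph{Bayesian Learning for Neural Networks}. Springer, 1996.
\bibitem{OH} R. \"Ozkan and C. Hirsch. Affine geometry of Gaussian ReLU networks via conditional Kac--Rice formulas. arXiv:2609.32695.
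\bibitem{Par} R. Parhi, P. Bohra, A. El Biari, M. Pourya and M. Unser. Random ReLU neural networks as non-Gaussian processes. \emph{J. Mach. Learn. Res.} 26, 2025.
\bibitem{Riv} A. Rivera. Expected number of nodal components for cut-off fractional Gaussian fields. arXiv:1801.06999.
\bibitem{Wig} I. Wigman. On the expected Betti numbers of the nodal set of random fields. arXiv:1903.00538.
\end{thebibliography}

\appendix

\section{Estimates on the hidden layers}\label{a:layers}

Given $\cF_{\ell-1}$, the neurons of layer $\ell$ are independent and identically distributed. By Rosenthal's and Markov's inequalities, an average of $n$ such terms with bounded moments of all orders is within any fixed distance of its conditional mean, with overwhelming probability.

We use two facts about centred Gaussian vectors. First, by symmetry,
\begin{equation}\label{eq:half}
2\,\E[\one\{Y_0>0\}Y_1Y_2]=\E[Y_1Y_2]\qquad\text{if }\operatorname{Var}Y_0>0 .
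\end{equation}
Second, suppose that $Y_0$ has standard deviation in $[1/2,2]$, that $Y_1,Y_2$ have standard deviation at most $Cr$, and that $Y_3$ has standard deviation at most $C$. Then
\begin{equation}\label{eq:slab}
\E\big[|Y_3|^p\,\one\{|Y_0|\le|Y_1|+|Y_2|\}\big]\le C_p\,r .
\end{equation}
Indeed, write $Y_i=c_iY_0+Y_i'$ with $Y_i'$ independent of $Y_0$. For small $r$ the event implies $|Y_0|\le2|Y_1'|+2|Y_2'|$, and it suffices to integrate over $Y_0$.

\subsection{Proof of Lemma~\ref{l:good}}

All the statements in this proof hold with overwhelming probability. The bound $\|A^\ell\|\le C\sqrt n$ is standard, and it makes all the maps $h^\ell$ and $\bar h^\ell_e$ $C$-Lipschitz. Fix $e\in\S^d$. By \eqref{eq:half} and induction on $\ell$, the Gram matrix of $jh^\ell(e)$ is arbitrarily close to $\operatorname{diag}(1,\gamma^{\ell+1}I_d)$.

Let $R^\ell_x$ be the Jacobian of $\bar h^\ell_x$. Fix $\delta>0$, and let $|x-e|\le\delta$. Let $\mathcal I$ be the set of neurons of layer $\ell$ whose state differs at $x$ and $e$. With $\tau=\delta^{2/3}$ we have, uniformly in $x$,
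\[
|\mathcal I|\le\#\{i:|z^\ell_i(e)|\le\tau\}+\tau^{-2}|z^\ell(x)-z^\ell(e)|^2\le Cn\delta^{2/3}.
\]
The recursion for $\bar h^\ell$ and the Cauchy--Schwarz inequality give
\[
\|R_x^\ell-R_e^\ell\|\le C\|R_x^{\ell-1}-R_e^{\ell-1}\|+C\Big(\frac{|\mathcal I|}n\Big)^{1/4}\Big(\frac1n\sum_i|(A_i^\ell)^\top R_e^{\ell-1}|^4\Big)^{1/4}.
\]
The last average is bounded. So $\|R^\ell_x-R^\ell_e\|\le C\delta^{1/6}$ throughout the ball, with $C$ independent of $\delta$.

Choose $\delta$ small. Then $jH_r^\ell(x)$ is as close as we wish to $jh^\ell(e)$, in a suitable frame, for $|x-e|\le\delta/2$ and $r\le\delta/2$. Also,
\[
h^\ell(x')-h^\ell(x)=R_e^\ell(x'-x)+O(\delta^{1/6}|x'-x|)
\]
in the ball. Since $x'-x$ is almost tangent at $e$, this proves (iii) for such pairs. A finite cover of the sphere now gives (i), (ii), and (iii) for $\dist(x,x')\le c$.

For the remaining pairs, $\ip{h^\ell(x),h^\ell(x')}$ concentrates around the limiting covariance, which is bounded away from $1$. The Lipschitz bound and a finite net make this uniform in $(x,x')$.\qed

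\subsection{Proof of Lemma~\ref{l:mom}}

(a) We omit the subscript $e$. The entries of $\beta^\ell$ satisfy
\[
|\beta_i^\ell(x)-\beta^\ell_i(x')|\le|z_i^\ell(x)-z_i^\ell(x')|\;\one\big\{|z_i^\ell(e)|\le|z^\ell_i(x)-z^\ell_i(e)|+|z^\ell_i(x')-z^\ell_i(e)|\big\}.
\]
Put $\zeta_i=|\beta_i^\ell(x)-\beta_i^\ell(x')|^2/|x-x'|^2$. On $\cG^{\ell-1}$, \eqref{eq:slab} gives $\E[\zeta_i^p\mid\cF_{\ell-1}]\le C_pr$. By Rosenthal's inequality,
\[
\E\Big[\Big(\frac1n\sum_i\zeta_i\Big)^p\,\Big|\,\cF_{\ell-1}\Big]\le C_p(r^p+n^{1-p}r)\le C_p(r+1/n)^p .
\]
On $\cG^\ell$, the first term of \eqref{eq:rec} is bounded by $C|\Delta^{\ell-1}(x)-\Delta^{\ell-1}(x')|$. The claim follows by induction.

(b) Let $M_\ell$ count the neurons of layer $\ell$ whose pre-activation vanishes in $B$. Only these entries of $\beta^\ell$ can be nonzero on $B$, and each is a function of
\[
z_i^\ell=\ip{A_i^\ell,\bar h^{\ell-1}}+\ip{A_i^\ell,\Delta^{\ell-1}}.
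\]
By \eqref{eq:rec} and induction, $\Delta^\ell(B)$ spans a space of dimension at most $M_1+\dots+M_\ell$. Moreover, $\Delta^\ell$ is a function of the frozen pre-activations of the neurons counted so far, which are affine forms.

Hence $h^{\ell-1}(B)$ lies in an $\cF_{\ell-1}$-measurable subspace of dimension $q\leq d+2+M_1+\dots+M_{\ell-1}$. Let $P$ be the projection onto it. On $\cG^{\ell-1}$, neuron $i$ can vanish in $B$ only if
\[
|\ip{A_i^\ell,h^{\ell-1}(e)}|\le Cr|PA_i^\ell| .
\]
The direction of $PA^\ell_i$ is uniform, so this has conditional probability at most $Cr\sqrt q$. Thus $M_\ell$ is conditionally binomial, with mean at most $Cnr\sqrt q$. For $nr\le1$, the moment bound follows by induction.

Finally, suppose that $M\ge m$, and consider the first layer at which the cumulative count reaches $m$. Up to and including that layer, $q\le d+2+m$. So each of these layers has at least $m'$ vanishing neurons with conditional probability at most $(C_mnr)^{m'}$. Summing over the finitely many ways of distributing $m$ among the layers gives the last bound.\qed

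\subsection{Proof of Lemma~\ref{l:two}}

On $\cG$, the determinant is a Lipschitz function of $(x,x',r,r')$, with a constant polynomial in $n$. By a union bound over a polynomial net, it suffices to treat fixed $x,x',r,r'$, with uniform estimates. We condition on $\cF_{L-1}$, work on $\cG^{L-1}$, and write $A_i=A_i^L$. The idea is to use only the neurons that are off near $x$ and on near $x'$.

Let $a,a'$ be the unit vectors along $h^{L-1}(x)$ and $h^{L-1}(x')$. Write $a=a'\cos\vartheta+t\sin\vartheta$, with $t$ a unit vector orthogonal to $a'$ and $\vartheta\in[s/C,\pi]$. For a small constant $c_1$, let
\[
\mathcal I=\big\{i:\ \ip{A_i,a'}\in[c_1s,2c_1s],\ \ip{A_i,t}\in[-2,-1]\big\}.
\]
Each $i$ belongs to $\mathcal I$ with probability of order $s$. For $i\in\mathcal I$, we have $z_i^L(x)\le-cs$ and $z_i^L(x')\ge cs$.

The map $h^{L-1}$ has polynomially many affine pieces, with bounded Jacobians. So with overwhelming probability all the $z_i^L$ are $(\log n)$-Lipschitz. For $i\in\mathcal I$, the signs of $z_i^L$ are then constant on the two caps of radii $r$ and $r'$. Consequently, row $i$ of $jH_r(x)$ vanishes, and row $i$ of $jH_{r'}(x')$ equals $\sqrt{2\gamma/n}\,A_i^\top jH^{L-1}_{r'}(x')$. For all $\theta\in\R^{d+1}$ and $\theta'=(\zeta,\xi)\in\R\times\R^d$, we obtain
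\begin{equation}\label{eq:schur}
|jH_r(x)\theta+jH_{r'}(x')\theta'|^2\ge\frac{2\gamma}n\sum_{i\in\mathcal I}\ip{A_i,w}^2,\qquad w=jH_{r'}^{L-1}(x')\theta' .
\end{equation}

Let $w^\perp$ be the component of $w$ orthogonal to $a'$. The first column of $jH_{r'}^{L-1}(x')$ is within $O(1/n)$ of $h^{L-1}(x')$. By Lemma~\ref{l:good}(ii),
\[
|w|\ge c|\zeta|,\qquad |w^\perp|\ge c|\xi|-C|\zeta|/n .
\]
Given $i\in\mathcal I$, the components of $A_i$ along $a'$, along $t$, and in the orthogonal directions are independent. Their variances are of order $s^2$, $1$ and $1$. Therefore
\[
\E\big[\ip{A_i,w}^2\mid i\in\mathcal I\big]\ge c\big(s^2|w|^2+|w^\perp|^2\big)\ge c\big(s^2\zeta^2+|\xi|^2\big).
\]
Define $Y_i\in\R^{d+1}$ by $\ip{Y_i,(s\zeta,\xi)}=\one\{i\in\mathcal I\}\ip{A_i,w}$. These vectors are independent and identically distributed, with $\E\,Y_iY_i^\top\ge csI$ and $\E|Y_i|^p\le C_ps$. Since $ns\ge n^{1/(4d)}$, Rosenthal's inequality gives $\sum_iY_iY_i^\top\ge cnsI$ with overwhelming probability.

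So the right-hand side of \eqref{eq:schur} is at least $c(s^3\zeta^2+s|\xi|^2)$. Minimizing the left-hand side over $\theta$, we see that the Schur complement of the first block of the Gram matrix is at least $c\operatorname{diag}(s^3,sI_d)$. The first block has determinant at least $c$ by Lemma~\ref{l:good}(ii), and the claim follows.\qed

\section{Proof of Proposition~\ref{p:local}}\label{a:local}

Given $\cF_L$, all the variables in the statement are jointly Gaussian. It is therefore enough to study the Gram matrices of the corresponding vectors. Fix finitely many points $y$, and put
\[
\hat\Delta_i^\ell(y)=r_i^{-3/2}\Delta^\ell_{e_i}(\exp_{e_i}(r_iy)),\qquad \beta_i^\ell(y)=\beta^\ell_{e_i}(\exp_{e_i}(r_iy))\in\R^n .
\]
In this appendix the index $i$ refers to the base point. The vectors $\hat\Delta_i^\ell(y)$ are bounded in probability by Lemma~\ref{l:mom}(a).

\subsection{Gram matrices}

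We prove by induction on $\ell$ that, in probability:
\begin{enumerate}
\item[(1)] the Gram matrix of $(jh^\ell(e_i))_i$ converges to the covariance of the jets of the limiting field of depth $\ell$;
\item[(2)] $\hat\Delta^\ell_i(y)$ is asymptotically orthogonal to the columns of every $jh^\ell(e_{i'})$, and to $\hat\Delta_{i'}^\ell(y')$ for $i'\ne i$;
\item[(3)] for $\ell\ge1$,
\[
\ip{\hat\Delta_i^\ell(y),\hat\Delta_i^\ell(y')}=\gamma\ip{\hat\Delta_i^{\ell-1}(y),\hat\Delta_i^{\ell-1}(y')}+\frac{2\gamma}{nr_i^3}\ip{\beta_i^\ell(y),\beta_i^\ell(y')}+o_\P(1).
\]
\end{enumerate}
Claims (1) and (2) are clear for $\ell=0$. For the inductive step, condition on $\cF_{\ell-1}$ and work on $\cG^{\ell-1}$. Apart from the constant last coordinate, each of our vectors has a \emph{linear part} $\sqrt{2\gamma/n}\,D_{e_i}^\ell A^\ell a$, where $a$ is the corresponding vector of the previous layer. By \eqref{eq:rec}, the vectors $\hat\Delta^\ell_i$ also have a \emph{kink part}, proportional to $\beta_i^\ell$.

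\emph{Two linear parts.} Their inner product has conditional variance $O_\P(1/n)$. With $A=A_1^\ell$, its conditional mean is
\[
2\gamma\,\E\big[\one\{\ip{A,h^{\ell-1}(e_i)}>0\}\,\one\{\ip{A,h^{\ell-1}(e_{i'})}>0\}\ip{A,a}\ip{A,a'}\,\big|\,\cF_{\ell-1}\big].
\]
This is a continuous function of the Gram matrix of the four vectors. If $a,a'$ are columns of jets, we obtain the recursion satisfied by the jets of the limiting fields. This is because $\sigma(g)$ has mean-square gradient $\one\{g>0\}\nabla g$ when $g$ is a mean-square differentiable Gaussian field of unit variance. So (1) holds. In the cases listed in (2), the vector $a=\hat\Delta_i^{\ell-1}(y)$ is asymptotically orthogonal to the other three, and the mean tends to zero. In case (3), the mean equals $\gamma\ip{a,a'}$ by \eqref{eq:half}.

\emph{A linear part and a kink part.} By \eqref{eq:slab} and the Cauchy--Schwarz inequality, their inner product has conditional mean absolute value at most $C|a|\,r_i^{-3/2}r_i^2$. This tends to zero.

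\emph{Kink parts at different base points.} Here $r_i$ and $r_{i'}$ are of order $1/n$. The correlation of a neuron's pre-activations at $e_i$ and $e_{i'}$ converges to a number in $(-1,1)$. With overwhelming probability, the increments of the pre-activation at the points considered are at most $(\log n)/n$. So, on an event of $\cF_{\ell-1}$ with probability tending to one,
\begin{equation}\label{eq:both}
\P\big(\text{a given neuron has nonzero entries in both $\beta^\ell_i$ and $\beta^\ell_{i'}$}\mid\cF_{\ell-1}\big)\le Cn^{-2}\log^2n .
\end{equation}
The inner product of the two kink parts is then $O_\P(n^{-1}\log^4n)$. This completes the induction.

By \eqref{eq:S1}, \eqref{eq:S2} and Lemma~\ref{l:mom}(a), $jH_{r_i}(e_i)-jh(e_i)=O_\P(r_i^{1/2})$. Together with (1), this proves (a).

\subsection{The Poisson limit}

Consider first one base point, and omit the index $i$. Fix coefficients $\theta_a$ and points $y_a$, and put $S^\ell=r^{-1}\sum_a\theta_a\beta^\ell(y_a)\in\R^n$. By (3),
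\begin{equation}\label{eq:quad}
\frac12\Big|\sum_a\theta_a\hat\Delta^L(y_a)\Big|^2=\sum_{\ell=1}^L\frac{\gamma^{L+1-\ell}}{nr}\,|S^\ell|^2+o_\P(1).
\end{equation}
For the first neuron of layer $\ell$, write
\[
Y_0=z_1^\ell(e),\qquad Y_a=r^{-1}\big(z_1^\ell(\exp_e(ry_a))-Y_0\big).
\]
Then
\[
S_1^\ell=\sum_a\theta_a\big(-\operatorname{sign}(Y_0)\,Y_a-|Y_0|/r\big)_+ .
\]
By (1) and Lemma~\ref{l:mom}(a), the conditional covariance of $(Y_0,(Y_a)_a)$ converges in probability to that of $(N,(\gamma^{\ell/2}\ip{w,y_a})_a)$, where $N\in\R$ and $w\in\R^d$ are independent and standard Gaussian.

Substitute $|Y_0|=r\gamma^{\ell/2}t$, and recall that the density of $|N|$ at $0$ is $c_0$. With $s$ as in \eqref{eq:cf}, we find
\[
n\,\E\Big[1-\exp\Big(-\frac{\gamma^{L+1-\ell}}{nr}(S_1^\ell)^2\Big)\,\Big|\,\cF_{\ell-1}\Big]\longrightarrow c_0\gamma^{\ell/2}\int\lambda\big(1-e^{-\gamma^{L+1}s^2/\lambda}\big)\di\nu
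\]
in probability. The integrand is $\gamma^{L+1}s^2$ if $\lambda=\infty$. Dominated convergence applies here because $1-e^{-x}\le x$, and because the conditional mean of $(S_1^\ell)^2$ given $t$ is at most $Ce^{-ct^2}$ for small $r$.

The neurons are conditionally independent. So the conditional Laplace transform of the $\ell$-th term of \eqref{eq:quad} converges in probability to the exponential of minus this limit. These limits are deterministic and the transforms are bounded by $1$. Conditioning successively on the layers gives
\[
\E\exp\Big(i\sum_a\theta_aU_{n,1}(y_a)\Big)\longrightarrow\exp\Big(-c_0\Lambda\int\lambda\big(1-e^{-\gamma^{L+1}s^2/\lambda}\big)\di\nu\Big).
\]
This is \eqref{eq:cf} for $\alpha U_\mu$ with $\mu=c_0\Lambda\lambda$, since $\alpha^2/(2\mu)=\gamma^{L+1}/\lambda$.

For several base points, \eqref{eq:both} shows that the quantities $n\,\E[1-\exp(\cdots)\mid\cF_{\ell-1}]$ are additive over the points, up to $o_\P(1)$. By (1) and (2), the joint characteristic function of the jets and the local fields then factorizes in the limit. On $\cG$, Lemma~\ref{l:mom}(a) bounds the $p$-th moment of $U_{n,i}(y)-U_{n,i}(y')$ by $C_p|y-y'|^p$ on bounded sets. Tightness follows from Kolmogorov's criterion, and (b) is proved.

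Finally, by \eqref{eq:pin}, $v^*-v$ is a linear combination of the columns of the pinned jets, with coefficients bounded in probability. By (2) and (a), this correction does not affect the finite-dimensional limits of the $U_{n,i}$. On the jets it acts, in the limit, as Gaussian regression. The moment bound used for tightness holds for $v^*$ whenever the pinned Gram matrix is bounded below, and this has probability tending to one. This proves (c).\qed

\end{document}
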